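\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\eps{\varepsilon}

\title{\bf Minimal superfactorial classes of graphs\\ and $\mathbf\Gamma$-free 0-1 matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a hereditary class of chordal bipartite graphs that has superfactorial speed, although each of its proper hereditary subclasses has at most factorial speed. This answers a question of Dabrowski, Lozin and Zamaraev. More generally, we prove that every hereditary class of at most factorial speed is contained in such a minimal superfactorial class. It follows that there are uncountably many minimal superfactorial classes, and that the conjecture of Lozin, Mayhill and Zamaraev on factorial classes is false.
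\end{abstract}

\section{Introduction}\label{sec1}

A class $X$ of finite simple graphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. Let $X_n$ be the set of graphs in $X$ with vertex set $\{1,\dots,n\}$; the sequence $|X_n|$ is the \emph{speed} of $X$. A hereditary class is \emph{at most factorial} if $|X_n|\le n^{cn}$ for some constant $c$ and all $n$, and it is \emph{superfactorial} otherwise. It is \emph{factorial} if it is at most factorial and $|X_n|\ge n^{c'n}$ for some $c'>0$ and all large $n$. A superfactorial class is \emph{minimal} if all of its proper hereditary subclasses are at most factorial. For example, forests form a factorial class. Bipartite graphs form a superfactorial class which is not minimal, since it stays superfactorial when the $4$-cycle is forbidden.

The lowest layers of speeds are the constant, polynomial, exponential and factorial ones \cite{SZ}, and the minimal classes of each of these layers are known \cite{Alekseev,BBW1}. It is natural to look for the minimal classes above the factorial layer, too. Their existence is not automatic, because a decreasing sequence of superfactorial classes can have a factorial intersection; consider bipartite graphs of growing girth. Lozin and Zamaraev \cite{LZ} pointed out that no minimal superfactorial class was known and that possibly there is none, and they studied boundary classes instead. To our knowledge, no example has been found since.

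The problem is closely tied to pattern avoiding matrices. A \emph{$\Gamma$} in a $0$-$1$ matrix consists of a $1$, a second $1$ to its right in the same row, and a third $1$ below it in the same column. A matrix is \emph{$\Gamma$-free} if it has no $\Gamma$. We call it \emph{$\Gamma$-closed} if the fourth corner of every $\Gamma$ is a $1$ as well. (In the graph theoretic literature it is the latter matrices that are usually called $\Gamma$-free.) Neither of the matrices
\[
\begin{pmatrix}{\bf 1}&{\bf 1}&0\\0&1&1\\{\bf 1}&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&1\\0&1&1\\1&1&1\end{pmatrix}
\]
is $\Gamma$-free. The second one is $\Gamma$-closed, while the bold entries show that the first one is not. The two notions lie on opposite sides of the factorial threshold. The $\Gamma$-free matrices are counted by the poly-Bernoulli numbers \cite{BH,BN}, so there are $2^{\Theta(n\log n)}$ of size $n\times n$. In contrast, Spinrad \cite{Spinrad} proved that there are $2^{\Theta(n\log^2n)}$ $\Gamma$-closed matrices of this size.

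A bipartite graph is \emph{chordal bipartite} if it has no induced cycle of length at least six. We will use the following classical characterization.

\begin{lemma}[\cite{AF,HKS,Lubiw}]\label{classical}
A bipartite graph is chordal bipartite if and only if the rows and the columns of its biadjacency matrix can be permuted so that the matrix becomes $\Gamma$-closed.
\end{lemma}

So chordal bipartite graphs form a superfactorial class that is only slightly above the factorial layer. Dabrowski, Lozin and Zamaraev \cite{DLZ} showed that this class is not minimal, and they posed the problem of finding minimal superfactorial classes inside it. Further factorial subclasses were identified in \cite{LZ,AAALZ}, and labeling schemes for the whole class are studied in \cite{CJ}. Our first main result solves the problem of \cite{DLZ}, and with it the general existence problem.

\begin{theorem}\label{thm1}
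There exists a minimal superfactorial class all of whose members are chordal bipartite graphs.
\end{theorem}

One step of the proof resembles the way B\'enyi and Nagy \cite{BN} enumerate $\Gamma$-free matrices. They regard the $1$'s as a forest, project it to an increasing forest, and read this in pre-order, so that the matrix is recorded by a permutation of pairs of sets. In Section~\ref{sec2}, a matrix that is assembled along a tree is recorded by the pre-order list of the tree, the pieces at the leaves, and about one permutation. The point is that the bound does not depend on the depth of the tree. This allows us to nest infinitely many constructions in each other.

The construction to be nested is given in Section~\ref{sec3}. It produces very many graphs whose small subgraphs are tree-like, and in which a prescribed graph cannot be avoided without losing most of the freedom of choice. It combines three known devices. The first is the recursive arrangement of permutation matrices and all-$1$ matrices behind Spinrad's lower bound \cite{Spinrad}. The second is to place copies of a graph on the edges of a sparse hypergraph, as Ne\v set\v ril and R\"odl did in Ramsey theory \cite{NR}. The third is to control the speed of a class by using graphs whose small subgraphs are sparse, as in \cite{BBW2,HH}.

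The method also settles another problem on the factorial layer. A graph is \emph{co-bipartite} if its complement is bipartite, and it is \emph{split} if its vertices can be partitioned into a clique and an independent set. Lozin, Mayhill and Zamaraev \cite{LMZ} conjectured that a hereditary class $X$ is factorial if and only if the fastest of the following three classes is factorial: the bipartite graphs in $X$, the co-bipartite graphs in $X$, and the split graphs in $X$. They verified this for the classes defined by forbidden induced subgraphs on at most four vertices. Our second main result is that the conjecture fails in general.

\begin{theorem}\label{thm2}
There exists a superfactorial class in which the bipartite graphs form a factorial class, and the co-bipartite graphs and the split graphs form at most factorial classes.
\end{theorem}

Both results are special cases of Theorem~\ref{thm3} in Section~\ref{sec4}, which embeds an arbitrary at most factorial class in a minimal superfactorial one. Our classes come from a recursion with probabilistic steps. We do not know whether Theorems~\ref{thm1} and~\ref{thm2} hold for classes defined by finitely many forbidden induced subgraphs.

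\section{The number of diagrams assembled along a tree}\label{sec2}

In order to treat $0$-$1$ matrices and arbitrary graphs at the same time, we work with the following objects. A \emph{diagram} is a graph with a nonempty, linearly ordered vertex set, in which each vertex is declared to be a \emph{row} or a \emph{column}. Diagrams are counted up to isomorphisms that preserve the order and the two types. For a set $S$ of vertices of a diagram $A$, the induced \emph{subdiagram} is denoted by $A[S]$. A diagram is \emph{sorted} if all of its rows precede all of its columns, and it is \emph{bipartite} if every edge joins a row to a column.

\begin{convention}\label{conv}
In the matrix of a bipartite diagram, the rows increase from top to bottom and the columns increase from right to left. Thus the diagram is $\Gamma$-closed if and only if, for all rows $x<x'$ and columns $y'<y$, the presence of the edges $xy$, $xy'$ and $x'y$ implies that $x'y'$ is an edge.
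\end{convention}

We need two operations. A row $x$ and a column $y$ form an \emph{inverted pair} if $y<x$. The \emph{completion} $A^*$ of a diagram $A$ is obtained by joining all inverted pairs, and then moving the rows in front of the columns, keeping the order of the rows and the order of the columns. In a matrix this fills a staircase in the lower right corner with $1$'s. The diagram $A^*$ is sorted, a sorted diagram is its own completion, and
\begin{equation}\label{commute}
A^*[S]=(A[S])^*.
\end{equation}
We say that $A$ is a \emph{gluing} of $A[S_1]$ and $A[S_2]$ if $S_1$ and $S_2$ are proper subsets of the vertex set, they cover it, $|S_1\cap S_2|\le2$, and every edge of $A$ lies within $S_1$ or within $S_2$. The two sets may be interleaved arbitrarily in the order of $A$.

\begin{notation}
For a set $\cA$ of diagrams, $\langle\cA\rangle$ denotes the smallest set that contains $\cA$ and all diagrams with at most three vertices, and is closed under completion and gluing.
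\end{notation}

\begin{lemma}\label{tree}
Let $k\ge5$ and $c\ge1$. Suppose that for every $j\le k$ the set $\cA$ has at most $k^{cj}$ members with $j$ vertices. Then $\langle\cA\rangle$ has at most $k^{(3c+12)k}$ members with $k$ vertices.
\end{lemma}

\begin{proof}
Call the members of $\cA$ and the diagrams with at most three vertices \emph{atoms}. There are $2$, $8$ and $64$ diagrams with one, two and three vertices, respectively. Hence, for $j\le k$, at most $k^{cj}+k^j\le k^{(c+1)j}$ atoms have $j$ vertices.

Every member of $\langle\cA\rangle$ is the output of the root in a plane binary tree of the following kind. Each node has an input diagram and an output diagram, and the output is either the input or its completion. The input of a leaf is an atom. The input of an inner node has at least four vertices, and it is a gluing of the outputs of its two children. The \emph{size} of a node is the number of vertices of its input. We assume that the root has size $k$.

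Put $\varphi(s)=\max(s-2,1)$. If an inner node has size $s$ and its children have sizes $s_1$ and $s_2$, then
\[
\varphi(s_1)+\varphi(s_2)\le\varphi(s).
\]
For $s_1,s_2\ge3$ this follows from $s_1+s_2\le s+2$. Otherwise one term is $1$ and the other is at most $\varphi(s-1)=s-3$. So the sum of $\varphi$ over the sizes of the leaves is at most $k$. Consequently, the tree has at most $k$ leaves, and their sizes add up to at most $3k$.

We record the tree in three steps. First we list its nodes in pre-order. For each node we write down its size, whether it is a leaf, and whether the completion is applied there. This list determines the shape of the tree. It has fewer than $2k$ entries, so there are at most $(4k+1)^{2k}\le k^{4k}$ possible lists.

Next we give the atoms at the leaves. There are at most $k^{3(c+1)k}$ possibilities for this.

Finally, for each inner node of size $s$, we give the subsets $S_1,S_2\subseteq\{1,\dots,s\}$ occupied by its children. Together with the outputs of the children, they determine the input of the node. Choosing $S_2$ first and $S_1\cap S_2$ afterwards, and using $s-s_2\ge s_1-2$, we see that the number of choices is at most
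\[
k^2\binom{s}{s_2}\le k^4\,\frac{s!}{s_1!\,s_2!}.
\]
There are fewer than $k$ inner nodes, and the factorials telescope along the tree. So the product of these bounds is at most $k^{4k}k!\le k^{5k}$.

The three records determine the output of the root, and multiplying the three bounds gives the statement.
\end{proof}

\section{The construction that forces a given diagram}\label{sec3}

Throughout this section, $U$ is a sorted diagram with $m\ge1$ rows and $m$ columns, and $L\ge1$ and $K\ge4m+2$ are integers. We build diagrams from copies of $U$, called blocks, and from single edges, called links. The blocks will be fixed and the links will vary. There will be $L/4$ links per vertex, but a set of vertices that contains no block will contain at most three links per vertex. Set
\[
\rho=\frac1{100L^2},\qquad \eps=\frac{\rho}{4L},\qquad h=\left\lceil 2m\left(\frac8\eps\right)^{2m+2}\right\rceil .
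\]

Take the plane tree in which all leaves have depth $L(h+1)$, the inner nodes whose depth is divisible by $h+1$ have $2$ children, and the other inner nodes have $2m$ children. We call these inner nodes \emph{link nodes} and \emph{block nodes}, respectively. Assign $N$ rows and $N$ columns to each leaf. Order all these vertices leaf by leaf from left to right, in some fixed way within each leaf. The number of vertices is $n=TN$, where $T$ does not depend on $N$. The set $V_z$ of vertices below a node $z$ is an interval of the order.

Let $z$ be an inner node with $2p$ children, where $p=1$ for link nodes and $p=m$ for block nodes. For $i\le p$ let $W_i$ be the set of rows below its $i$th child, and for $i>p$ let $W_i$ be the set of columns below its $i$th child. Each of these sets has
\[
n_z=\frac{|V_z|}{4p}\ge N
\]
elements. Number the elements of each $W_i$ by $1,\dots,n_z$ in some way. The $2p$ vertices that receive the same number form a \emph{group at $z$}. The groups at link nodes are the \emph{links}, and the groups at block nodes are the \emph{blocks}.

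A block consists of $m$ rows followed by $m$ columns. Let $D$ be the diagram obtained by placing a copy of $U$ on each block, preserving the order, and an edge on each link. If $U$ is bipartite, then the matrix of $D^*[V_z]$ at a link node $z$ has the form
\[
\begin{pmatrix}P&M_1\\M_2&J\end{pmatrix},
\]
where $P$ is a permutation matrix, $J$ is an all-$1$ matrix, and $M_1$ and $M_2$ belong to the children of $z$. The following properties hold for every $U$ and for every choice of the numberings.
\begin{enumerate}[label=(\roman*)]
\item\label{p1} The groups at a given node are disjoint. In particular, each vertex is in at most $L$ links.
\item\label{p2} Any two vertices of a group at $z$ lie below different children of $z$, so $z$ is their lowest common ancestor. Hence two vertices lie together in at most one group.
\item\label{p3} For every block $B$ we have $D[B]=D^*[B]=U$.
\item\label{p4} The links are those edges of $D^*$ which are not inverted pairs of $D$ and whose ends have a link node as their lowest common ancestor. So different sets of links give different graphs on the same vertex set.
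\end{enumerate}

\begin{lemma}\label{closed}
If $U$ is bipartite, then so is $D^*$. If $U$ is also $\Gamma$-closed, then so is $D^*$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second one, take rows $x<x'$ and columns $y'<y$ such that $xy$, $xy'$ and $x'y$ are edges of $D^*$. We compare rows with columns in the order of $D$. If $y'<x'$, then the completion joins $x'$ and $y'$. Otherwise $x<x'<y'<y$, so the three edges are already present in $D$.

Let $B$ be the group containing $x$ and $y$, and let $z$ be its node. Then $x',y'\in V_z$. By \ref{p1} and \ref{p2}, an edge of $D$ that is incident with $x$ or $y$, and has its ends below different children of $z$, lies in $B$.

If $x'$ were below the same child as $x$, then the edge $x'y$ would give $x'\in B$, contradicting \ref{p2}. So $x'$, and hence $y'$, is below a later child than $x$, and the edge $xy'$ gives $y'\in B$. By \ref{p2}, the vertex $y'$ is below an earlier child than $y$. The same then holds for $x'$, and the edge $x'y$ gives $x'\in B$. Thus $B$ is a block that contains all four vertices, and $x'y'$ is an edge because $U$ is $\Gamma$-closed.
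\end{proof}

The proof also shows that the links, taken alone, form a $\Gamma$-free matrix in every rectangle that avoids the inverted pairs. So the links are a non-ambiguous forest in each such rectangle, apart from empty rows and columns, in the terminology used in \cite{BN}. The next lemma shows that the groups can be made tree-like on all small sets. For a set $S$ of vertices we put
\[
w(S)=\sum_{B}\bigl(|B\cap S|-1\bigr),
\]
where the sum is over the groups $B$ that meet $S$.

\begin{lemma}\label{random}
For all sufficiently large $N$, there is a choice of the blocks for which at least $n^{Ln/5}$ choices of the links have the following properties for every set $S$ of vertices:
\begin{enumerate}[label=\rm(\alph*)]
\item\label{qa} if $|S|\le K$, then $w(S)\le|S|$;
\item\label{qb} if $|S|\le\sqrt n$, then $w(S)\le2|S|$;
\item\label{qc} if $S$ contains no block, then $S$ contains at most $3|S|$ links.
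\end{enumerate}
\end{lemma}

\begin{proof}
Choose all numberings uniformly and independently at random. We show that \ref{qa}--\ref{qc} hold with probability tending to $1$ as $N\to\infty$. This is enough. Indeed, all choices of the links are equally likely, and their number is
\[
\prod_{z\text{ link node}}n_z!\ge(N/e)^{Ln/4},
\]
since the numbers $n_z$ in this product add up to $Ln/4$. For large $N$, some choice of the blocks works with at least half of them, and $\frac12(N/e)^{Ln/4}\ge n^{Ln/5}$.

\medskip\noindent\emph{Step 1: properties \ref{qa} and \ref{qb}.}
Let $|S|=k\le N/2$, and suppose that $w(S)\ge q$. In each group $B$ that meets $S$, pair the first vertex of $B\cap S$ with each of the others, and keep $q$ of the resulting pairs. By \ref{p1} and \ref{p2} these pairs are distinct, and those with the same lowest common ancestor form vertex-disjoint stars.

Fix a set of $q$ pairs in $S$ with this star structure. At each node, reveal the numbers of the vertices of the stars one at a time, starting with the centres. Each further vertex receives a number that is uniformly distributed on at least $N-k\ge N/2$ values. So the probability that each of the $q$ pairs lies in a group is at most $(2/N)^q$. Therefore the probability that $w(S)\ge q$ for some $k$-element set $S$ is at most
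\[
\binom nk\binom{k^2}{q}\left(\frac2N\right)^q.
\]
For $k\le K$ and $q=k+1$ this is $O(1/N)$. For $k\le\sqrt n$ and $q=2k$ it is at most $(e^3Tk/N)^k$, and the sum of these bounds over $1\le k\le\sqrt n$ tends to $0$.

\medskip\noindent\emph{Step 2: links at thin nodes.}
We say that a link node $z$ is \emph{thin} for $S$ if $|S\cap V_z|\le\rho n_z$, and \emph{thick} otherwise. We claim that, with probability tending to $1$,
\begin{equation}\label{thin}
\text{every set $S$ contains at most $2|S|$ links at nodes that are thin for $S$.}
\end{equation}
Suppose that \ref{qb} holds and that \eqref{thin} fails for some set. Then the graph formed by the links in question has a component with a vertex set $S'$ and more than $2k$ links, where $k=|S'|$. By \ref{qb} we have $k>\sqrt n$. So $S'$ carries a spanning tree of links and $k$ further links, all at nodes that are thin for $S'$.

We bound the expected number of such configurations. At a thin node $z$, a configuration prescribes at most $\rho n_z\le n_z/2$ disjoint pairs. The probability that all prescribed pairs are links is therefore at most the product of the weights $2/n_z$ over these pairs.

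There are at most $4^k$ plane trees with $k$ vertices, and $n$ choices for the root. Going through the tree in pre-order, each new vertex is given by one of the $L$ link nodes $z$ above its parent and by one of at most $n_z$ possible partners there. These choices have total weight at most $2L$. Each of the $k$ further links is given by its row, its node $z$, and its column in $S'\cap V_z$. The rows and the nodes can be chosen in at most $\binom{Lk}{k}\le(eL)^k$ ways, and the choices for each column have total weight at most $2\rho$. So the expectation is at most
\[
n\,(4\cdot 2L\cdot eL\cdot2\rho)^k=n\left(\frac{16e}{100}\right)^k\le n\,2^{-k}.
\]
The sum of these bounds over $k>\sqrt n$ tends to $0$, which proves the claim.

\medskip\noindent\emph{Step 3: avoiding the blocks separates the rows from the columns.}
For a set $S$ and a node $u$, let $\alpha(u)$ be the proportion of the rows of $V_u$ that belong to $S$, and let $\beta(u)$ be the same proportion for the columns. Put $\mu(u)=\min(\alpha(u),\beta(u))$. For a link node $z$, let $\bar\mu(z)$ be the average of $\mu$ over the descendants of $z$ that are $h+1$ levels below it. We claim that, with probability tending to $1$,
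\begin{equation}\label{separate}
\text{$\bar\mu(z)\le\eps$ for every link node $z$ and every set $S$ that contains no block.}
\end{equation}

Fix $z$ and a set $S\subseteq V_z$ with $\bar\mu(z)>\eps$. Call a block node \emph{rich} if $\mu\ge\eps/4$ at each of its children. This notion does not depend on the numberings. We first show that there are many rich nodes.

Let $z=u_0,u_1,\dots,u_{h+1}$ be a uniformly random descending path, so that $u_1,\dots,u_h$ are block nodes. The sequences $\alpha(u_i)$ and $\beta(u_i)$ are martingales with values in $[0,1]$. Hence
\begin{equation}\label{energy}
\sum_{i=1}^h\mathbb E\Bigl[\bigl(\alpha(u_{i+1})-\alpha(u_i)\bigr)^2+\bigl(\beta(u_{i+1})-\beta(u_i)\bigr)^2\Bigr]\le2.
\end{equation}
The minimum is a concave function, so $\mathbb E\mu(u_i)\ge\mathbb E\mu(u_{h+1})>\eps$. It follows that $\mu(u_i)\ge\eps/2$ with probability at least $\eps/2$. If $\mu(u_i)\ge\eps/2$ and $u_i$ is not rich, then with conditional probability at least $1/(2m)$ one of the two martingales drops by more than $\eps/4$ in the next step. By \eqref{energy}, the expected number of such indices $i$ is at most $64m/\eps^2$, and this is at most $h\eps/4$. Consequently,
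\[
\sum_{u\text{ rich}}n_u=\frac{|V_z|}{4m}\sum_{i=1}^h\mathbb P(u_i\text{ is rich})\ge\frac{h\eps|V_z|}{16m},
\]
where the first sum runs over the rich nodes in the $h$ levels below $z$.

We now return to the random numberings. At a rich node $u$, each set $W_i$ has at least $\eps n_u/4$ elements in $S$. Reveal the blocks with numbers $1,\dots,\lceil\eps n_u/8\rceil$ one after the other. Before each step, every $W_i$ still has at least $\eps n_u/8$ unused elements in $S$. So the next block lies in $S$ with conditional probability at least $(\eps/8)^{2m}$. Since different nodes are independent, the probability that $S$ contains no block is at most
\[
\exp\Bigl(-(\eps/8)^{2m+1}\sum_{u\text{ rich}}n_u\Bigr)\le\exp\Bigl(-(\eps/8)^{2m+2}\,\frac{h}{2m}\,|V_z|\Bigr)\le e^{-|V_z|}.
\]
There are $2^{|V_z|}$ subsets of $V_z$, we have $|V_z|\ge N$, and the number of nodes does not depend on $N$. This proves \eqref{separate}.

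\medskip\noindent\emph{Step 4: property \ref{qc}.}
Assume \eqref{thin} and \eqref{separate}, and let $S$ contain no block. Let $z$ be a thick link node with no thick link node above it. The set $S$ contains at most $|S\cap V_z|/2$ links at $z$ itself.

Every link at a proper descendant of $z$ lies in $V_u$ for some node $u$ that is $h+1$ levels below $z$. A link consists of a row and a column, so by \ref{p1} the set $S\cap V_u$ contains at most $L\mu(u)|V_u|/2$ links. Summing over $u$, we get at most
\[
\frac{L\eps|V_z|}2=2L\eps n_z=\frac{\rho n_z}2<\frac{|S\cap V_z|}2
\]
links. Thus $S$ contains at most $|S\cap V_z|$ links at or below $z$. The sets $V_z$ of these topmost thick nodes are disjoint, so $S$ contains at most $|S|$ links at thick nodes. Together with \eqref{thin} this gives \ref{qc}.
\end{proof}

\begin{notation}
For each sufficiently large $N$ we fix one choice of the blocks given by Lemma~\ref{random}, and we call $D$ \emph{good} if it has these blocks and satisfies \ref{qa}--\ref{qc}. We denote by $\cD(U,L,K)$ the set of all subdiagrams of the completions $D^*$, where $D$ runs over the good diagrams for all these $N$.
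\end{notation}

The members of $\cD(U,L,K)$ with at most $K$ vertices are described by the next lemma, and the larger ones are counted in the lemma after it.

\begin{lemma}\label{small}
Let $A\in\cD(U,L,K)$ have at most $K$ vertices, and let $\cB$ be the set of common subdiagrams of $A$ and $U$. Then $A\in\langle\cB\rangle$.
\end{lemma}

\begin{proof}
Write $A=D^*[S_0]$ with a good $D$. By \eqref{commute}, it suffices to prove that $D[S]\in\langle\cB\rangle$ for every nonempty $S\subseteq S_0$. We use induction on $|S|$. The statement is clear if $|S|\le3$, and it follows from \ref{p3} if $S$ lies within a block. So we assume that $|S|\ge4$ and that $S$ lies within no group, and we have to show that $D[S]$ is a gluing.

Suppose that it is not. Then every $v\in S$ has at least three neighbours in $S$. Otherwise $D[S]$ would be a gluing of the subdiagrams on the closed neighbourhood of $v$ and on $S\setminus\{v\}$. Let $\cG$ be the set of groups that meet $S$ in at least two vertices. For $v\in S$, let $d(v)\ge1$ be the number of members of $\cG$ containing $v$. Then
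\begin{equation}\label{discharge}
w(S)-|S|=\sum_{B\in\cG}\bigl(\sigma(B)-1\bigr),\qquad\text{where}\quad\sigma(B)=\sum_{v\in B\cap S}\left(1-\frac1{d(v)}\right).
\end{equation}

Let $B\in\cG$, and let $Q$ be the set of vertices $v\in B\cap S$ with $d(v)=1$. If $Q\ne\emptyset$, then $B\cap S$ and $S\setminus Q$ are proper subsets of $S$ that cover all vertices and edges of $D[S]$. As $D[S]$ is not a gluing, they have at least three common vertices, and so $\sigma(B)\ge3/2$. If $Q=\emptyset$, then $\sigma(B)\ge1$, with equality only if $B\cap S$ consists of two vertices with $d(v)=2$.

Equality cannot hold for all $B\in\cG$, because then every vertex would have at most two neighbours in $S$. Hence \eqref{discharge} gives $w(S)>|S|$, contradicting \ref{qa}.
\end{proof}

\begin{lemma}\label{large}
Let $k>K$. The set $\cD(U,L,K)$ has at most $k^{(10+2L)k}$ members with $k$ vertices. At most $k^{10k}$ of them do not contain $U$ as a subdiagram.
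\end{lemma}

\begin{proof}
By \eqref{commute}, it is enough to count the possible diagrams $D[S]$, where $D$ is good and $|S|=k$.

First let $k\le\sqrt n$. By \ref{qb}, the intersections $B\cap S$ with at least two elements have total size at most $2w(S)\le4k$. We list them one after the other. For each occurrence of a vertex we record its position in $S$, its role (one of the $2m$ vertices of $U$, or an end of a link), and whether it starts a new intersection. There are $k(4m+2)<k^2$ possible records. After padding, we obtain a word of length $4k$ over an alphabet of size $k^2$. This word and the types of the vertices determine $D[S]$. So there are at most $2^kk^{8k}\le k^{9k}$ such diagrams, for all values of $N$ together.

Now let $n<k^2$. There are fewer than $k^2$ possible values of $N$, and the blocks are determined by $N$. There are at most $n^k\le k^{2k}$ choices for $S$. It remains to give the links in $S$. If there are at most $\lambda k$ of them, where $\lambda$ is a positive integer, then this can be done in at most $k^{2\lambda k}$ ways, and we get at most $k^{(3+2\lambda)k}$ diagrams. By \ref{p1} we can always take $\lambda=L$. If $D^*[S]$ does not contain $U$, then $S$ contains no block by \ref{p3}, and by \ref{qc} we can take $\lambda=3$.

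Adding the bounds of the two cases gives both statements.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec4}

The second bound of Lemma~\ref{large} does not depend on $U$, $L$ or $K$. We exploit this by applying the construction infinitely many times, with growing $L$, and with diagrams $U$ that eventually contain everything built earlier. This gives the following general statement.

\begin{theorem}\label{thm3}
Let $Y$ be an at most factorial hereditary class, and let $f$ be a function tending to infinity. Then there is a minimal superfactorial class $X\supseteq Y$ such that
\[
\lim_{k\to\infty}\frac{\log|X_k|}{k\log k}=\infty,\qquad\text{and}\qquad|X_k|\le k^{f(k)k}\quad\text{for all large $k$.}
\]
If all members of $Y$ are bipartite (resp.\ chordal bipartite), then $X$ can be chosen so that all its members are bipartite (resp.\ chordal bipartite).
\end{theorem}

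\begin{proof}
Choose $a\ge0$ such that $|Y_j|\le j^{aj}$ for all $j$. Let $\cD_0$ be the set of sorted diagrams whose underlying graph is in $Y$. In the bipartite case we keep only the bipartite diagrams, and in the chordal bipartite case only the $\Gamma$-closed bipartite ones. In all three cases $\cD_0$ is closed under taking subdiagrams, it has at most $(j+1)j^{aj}$ members with $j$ vertices, and every graph of $Y$ underlies one of its members. In the last case we use Lemma~\ref{classical} here.

Put $K_0=0$. For $t=1,2,\dots$ we define $U_t$, $K_t$ and $\cD_t$ as follows.
\begin{itemize}[noitemsep]
\item Take the disjoint union of the finitely many members of $\cD_0\cup\dots\cup\cD_{t-1}$ that have at most $t$ vertices. Add isolated vertices so that there are $m_t\ge1$ rows and $m_t$ columns. Order the vertices so that the rows precede the columns and each summand keeps its own order; this is possible, as the summands are sorted. Let $U_t$ be the resulting diagram.
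\item Choose an integer $K_t>K_{t-1}$ such that $K_t\ge4m_t+2$ and $f(k)\ge t^2$ for all $k>K_t$.
\item Set $\cD_t=\cD(U_t,t,K_t)$.
\end{itemize}
Let $X$ be the class of graphs underlying the members of $\bigcup_{t\ge0}\cD_t$. It is hereditary and it contains $Y$. Being bipartite and being $\Gamma$-closed are preserved by subdiagrams and by disjoint unions. So the last statement of the theorem follows by induction on $t$ from Lemmas~\ref{closed} and~\ref{classical}.

\medskip
We first check that $X$ is superfactorial. Fix $t\ge1$, and let $T$ be the constant of the construction of $\cD_t$. For large $k$, choose a multiple $n$ of $T$ with $k\le n<k+T$. By Lemma~\ref{random} and \ref{p4}, the class $X$ contains at least $n^{tn/5}$ graphs on a fixed set of $n$ vertices. Deleting $n-k$ fixed vertices from them, we get $|X_k|\ge n^{tn/5}2^{-Tn}$. Therefore
\[
\liminf_{k\to\infty}\frac{\log|X_k|}{k\log k}\ge\frac t5,
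\]
and $t$ was arbitrary.

\medskip
For the upper bounds, let $Z$ be any hereditary subclass of $X$. Let $\cA$ consist of the members of $\cD_0$ and, for every $t\ge1$, of those members of $\cD_t$ that have more than $K_t$ vertices and whose underlying graph is in $Z$. We claim the following.

\medskip\noindent
($*$) \emph{Every diagram $A\in\cD_t$ whose underlying graph is in $Z$ belongs to $\langle\cA\rangle$.}

\medskip\noindent
We use induction on $t$. If $t=0$, or if $A$ has more than $K_t$ vertices, then $A\in\cA$. Otherwise, by Lemma~\ref{small}, it is enough to show that every common subdiagram of $A$ and $U_t$ is in $\langle\cA\rangle$. Such a subdiagram is a disjoint union of single vertices and of members of $\cD_0\cup\dots\cup\cD_{t-1}$. The underlying graphs of these pieces are in $Z$, because they are induced subgraphs of the graph of $A$. So the pieces are in $\langle\cA\rangle$ by the induction hypothesis. A disjoint union is obtained by repeated gluing, and ($*$) follows.

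Fix $k\ge5$, and let $\tau=\tau(k)$ be the number of indices $t\ge1$ with $K_t<k$. Then $\tau<k$. A member of $\cA$ with $j\le k$ vertices comes from $\cD_0$, or from some $\cD_t$ with $1\le t\le\tau$ and $j>K_t$. By the first bound of Lemma~\ref{large}, the number of such members is at most
\begin{equation}\label{atoms}
k^{(a+1)j}+\tau\,k^{(10+2\tau)j}\le k^{(a+11+2\tau)j}.
\end{equation}
Each diagram on $k$ vertices gives at most $k!$ graphs on $\{1,\dots,k\}$. So ($*$) and Lemma~\ref{tree} yield
\begin{equation}\label{speed}
|Z_k|\le k^{(3a+46+6\tau)k}.
\end{equation}
By the choice of the numbers $K_t$, we have $\tau(k)\le\sqrt{f(k)}$ for $k>K_1$. Applying \eqref{speed} to $Z=X$, we get $|X_k|\le k^{f(k)k}$ for all large $k$.

\medskip
It remains to prove minimality. Let $Z$ be a proper hereditary subclass of $X$, and pick a graph $H\in X\setminus Z$. It underlies a member of some $\cD_i$. So there is a $t_0$ such that $H$ is an induced subgraph of the graph of $U_t$ for every $t\ge t_0$. For these $t$, no diagram whose underlying graph is in $Z$ contains $U_t$, and the second bound of Lemma~\ref{large} applies to the members of $\cA$ coming from $\cD_t$. Hence each $t\ge1$ contributes at most $k^{(10+2t_0)j}$ members with $j$ vertices, and \eqref{atoms} improves to
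\[
k^{(a+1)j}+\tau\,k^{(10+2t_0)j}\le k^{(a+11+2t_0)j}.
\]
As before, we obtain $|Z_k|\le k^{(3a+46+6t_0)k}$ for all $k\ge5$. Since $t_0$ does not depend on $k$, the class $Z$ is at most factorial.
\end{proof}

\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{thm1}}}]
Apply the chordal bipartite case of Theorem~\ref{thm3} to the class $Y$ of forests.
\end{proof}

\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{thm2}}}]
Let $Y$ be the class of graphs of maximum degree at most two, for which $|Y_n|\le n^{2n}$. Let $X\supseteq Y$ be a minimal superfactorial class. It contains the $5$-cycle, which is not bipartite, not co-bipartite and not split. So the three subclasses in the statement are proper hereditary subclasses of $X$, and they are at most factorial. The bipartite one contains all paths, hence it is factorial.
\end{proof}

We close with two further consequences. The first is immediate from Theorem~\ref{thm3} and the definition of minimality.

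\begin{corollary}
A hereditary class is at most factorial if and only if it is a proper subclass of a minimal superfactorial class.
\end{corollary}

The second shows that, in contrast with the lower layers, the classes that are at most factorial cannot be characterized by a countable list of forbidden subclasses.

\begin{corollary}
For any sequence $Z^{(1)},Z^{(2)},\dots$ of superfactorial classes, there is a minimal superfactorial class of chordal bipartite graphs that contains none of them. In particular, there are uncountably many minimal superfactorial classes of chordal bipartite graphs.
\end{corollary}

\begin{proof}
Take a sequence $i_1,i_2,\dots$ in which every positive integer occurs infinitely often. Since the given classes are superfactorial, we can choose integers $0=n_0<n_1<n_2<\cdots$ such that $Z^{(i_j)}$ has more than $n_j^{jn_j}$ members with vertex set $\{1,\dots,n_j\}$. Put $f(k)=j$ for $n_{j-1}<k\le n_j$, and apply the chordal bipartite case of Theorem~\ref{thm3} with this $f$ and the class of forests. For every $i$, the resulting class $X$ has fewer members than $Z^{(i)}$ at infinitely many orders, so it does not contain $Z^{(i)}$. If there were only countably many minimal superfactorial classes of chordal bipartite graphs, we could take them as the classes $Z^{(i)}$ and obtain a contradiction.
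\end{proof}

\end{document}
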